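\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Compressible Navier--Stokes--Vlasov equations]{Compressible Navier--Stokes--Vlasov equations \\ with degenerate viscosity and pointwise drag \\ in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Global weak solutions are constructed on the three-dimensional torus for the compressible Navier--Stokes equations with viscosity $\nu\rho^\alpha$, $2/3<\alpha\le2$, coupled to a Vlasov equation by a drag force. The data may be large and contain vacuum, and every adiabatic exponent $\gamma>1$ is allowed. The drag force is not averaged, and there is no velocity diffusion. The drag coefficient has to be bounded by a multiple of $\min\{1,\rho^{1-\alpha/2}\}$, which admits the constant Stokes coefficient when $\alpha=2$. For a hard-core pressure, the linear coefficient $\rho$ is admitted as well. The proof rests on a BD entropy inequality for the coupled system, closed by compensated integrability, and on smooth approximate solutions whose dynamics is interrupted on a small set of times.
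\end{abstract}

\maketitle

\section{Introduction}

A thin spray consists of small droplets or dust grains that are carried by a gas and exchange momentum with it by friction. Its standard description couples a Vlasov equation for the particles to the Navier--Stokes equations for the gas \cite{Wil58}. If the viscosity degenerates in vacuum, the existence theory for the gas alone depends on the Bresch--Desjardins (BD) entropy. The friction force produces a term in the BD entropy balance that is not controlled by the energy. To our knowledge, global weak solutions with such viscosities have been obtained in more than one space dimension only after replacing the force by a spatial average, and then only in two dimensions \cite{ChSh26}. The aim of this paper is to construct them in three dimensions for the pointwise force.

\subsection{Model equations}

Let $\Omega=\R^3/\mathbb{Z}^3$. The gas density $\rho(t,x)$, the gas velocity $v(t,x)$, and the particle distribution $f(t,x,\xi)\ge0$, with $\xi\in\R^3$, solve
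\begin{align}
 &\pa_t\rho+\diver(\rho v)=0, \label{1.rho}\\
 &\pa_t(\rho v)+\diver(\rho v\otimes v)+\na p(\rho)
 =\diver\big(\mu(\rho)\D(v)+\lambda(\rho)(\diver v)\mathbb{I}\big)
 +\kappa(\rho)(j-nv), \label{1.v}\\
 &\pa_tf+\xi\cdot\na_xf+\diver_\xi\big(\kappa(\rho)(v-\xi)f\big)=0, \label{1.f}\\
 &(\rho,\rho v,f)(0)=(\rho^0,\rho^0v^0,f^0). \label{1.ic}
\end{align}
Here, $n=\int_{\R^3}fd\xi$ and $j=\int_{\R^3}\xi fd\xi$. We write $(\na v)_{ik}=\pa_kv_i$, take the divergence of a matrix row by row, and denote by $\D(v)$ and $\mathbb{A}(v)$ the symmetric and antisymmetric parts of $\na v$. The viscosities are
\begin{align}\label{1.mu}
 \mu(\rho)=\nu\rho^\alpha,\quad
 \lambda(\rho)=\rho\mu'(\rho)-\mu(\rho),\quad\mbox{where }\nu>0,\ 2/3<\alpha\le2.
\end{align}
The lower bound on $\alpha$ says that the bulk viscosity $\lambda+\mu/3$ is positive. The drag coefficient $\kappa\in C^0([0,\infty))\cap C^\infty(0,\infty)$ is assumed to satisfy, for some $K>0$,
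\begin{align}\label{1.kappa}
 0\le\kappa(\rho)\le K\min\{1,\rho^{1-\alpha/2}\}.
\end{align}
The coefficient $\kappa(\rho)=\rho/(1+\rho)$, which follows Epstein's linear law in a dilute gas and saturates in a dense one, is admissible for all $\alpha$ in \eqref{1.mu}. The Stokes coefficient $\kappa=1$ is admissible for $\alpha=2$.

\subsection{Mathematical tools}

Let $h(\rho)=\rho\int_0^\rho p(s)s^{-2}ds$. The energy
\begin{align*}
 E=\int_\Omega\bigg(\frac12\rho|v|^2+h(\rho)+\frac12\int_{\R^3}|\xi|^2fd\xi\bigg)dx
\end{align*}
is dissipated by viscosity and friction. The BD entropy is obtained by replacing $v$ by $v+\na\varphi(\rho)$, where $\varphi'(\rho)=\mu'(\rho)/\rho$. Its balance contains the production term
\begin{align*}
 P=\int_\Omega\kappa(\rho)(j-nv)\cdot\na\varphi(\rho)dx.
\end{align*}
Estimating $P$ by the friction dissipation would require $n$ to be bounded, whereas the energy gives only $n\in L^\infty(0,T;L^{5/3}(\Omega))$.

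We take the way out from J\"ungel and Philipp \cite{JuPh26}, who treat a chemotaxis force $\rho\na c$. They insert the equation for $c$ into the production term, which reduces it to the space-time integral of a squared density, and they use the BD entropy itself to absorb the mixed term $\int\rho c\,dx$. In our setting, the equation to be inserted is $\pa_tn+\diver j=0$. With $H'=\kappa\varphi'$, it gives
\begin{align}\label{1.key}
 P=\frac{d}{dt}\int_\Omega nH(\rho)dx+\int_\Omega n\kappa(\rho)\mu'(\rho)\diver v\,dx.
\end{align}
The mixed term $\int nH(\rho)dx$ can be absorbed by the BD entropy because $\alpha>2/3$. Condition \eqref{1.kappa} implies that $\kappa\mu'\le C\sqrt\mu$, so the last integral in \eqref{1.key} is controlled by the viscous dissipation and by
\begin{align}\label{1.n2}
 \int_0^T\int_\Omega n^2dxdt.
\end{align}
In contrast to \cite{JuPh26}, the dissipation contains no gradient that could absorb this square. We bound \eqref{1.n2} by Serre's compensated integrability \cite{Ser18}, which yields exactly the exponent two. The same route to a space-time density estimate was taken by Wang \cite{Wan26} for the Vlasov--Poisson system.

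Identity \eqref{1.key} has to survive the approximation. We add a diffusion that acts in the same way on $v$ and on $v+\na\varphi(\rho)$, in the spirit of the two-velocity formulation of \cite{BDZ15}, and, similarly as in \cite{LiXi15}, an artificial viscosity and a singular friction. The resulting system has local smooth solutions, with a lifespan depending on a norm that is controlled at most times. Whenever this norm is large, we suspend the Navier--Stokes dynamics and let the diffusion act alone. This device is related to Leray's epochs of regularity \cite{Ler34} and to the cutoff in \cite{CKR06}. It produces global approximate solutions that are smooth in space. A single limit then suffices, in which we renormalize the velocity as Lacroix-Violet and Vasseur do \cite{LaVa18}.

\subsection{State of the art}

Without particles, the BD entropy goes back to \cite{BrDe03}. Global weak solutions for degenerate viscosities were constructed in \cite{LiXi15,VaYu16}, and in \cite{BVY22} for $2/3<\alpha<4$ and all $\gamma>1$.

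With particles, global weak solutions are known for incompressible fluids \cite{BDGM09,WaYu15}. Mellet and Vasseur \cite{MeVa07} obtained them for a compressible gas with constant viscosities, constant drag coefficient, Fokker--Planck diffusion, and $\gamma>3/2$; see also \cite{GaYu20} for a model with droplet breakup. Results near equilibrium with density-dependent drag and velocity diffusion can be found in \cite{LNW26}. In the study of a hydrodynamic limit with density-dependent viscosity in \cite{ChJu19}, the existence of weak solutions is an assumption.

Closest to our work are two lines of research. In one dimension, Li and Shou \cite{LiSh21,LiSh22} proved global well-posedness with density-dependent viscosity and drag. They include a primitive of $n$ in the effective velocity, which is a one-dimensional counterpart of \eqref{1.key}. In their recent discussion of the compressible Vlasov--Navier--Stokes system, Baradat, Ertzbischoff, and Han-Kwan \cite{BEH26} list \cite{LiSh21} as the only result on weak solutions and describe the three-dimensional theory as local in time. Choi and Shvydkoy \cite{ChSh26} average the force with coefficient $\rho$ over a fixed length scale. They construct BD entropy solutions, with or without velocity diffusion, in dimension one for $\alpha\le1/2$, $\gamma=\alpha+1$, and in dimension two for $\alpha=1/2$, $\gamma=3/2$. We use an averaged force only as an approximation, and our estimates are uniform in the averaging length.

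\subsection{Definitions}

We set $\Omega_T=(0,T)\times\Omega$ and $Q=\Omega\times\R^3$, and $\|\cdot\|_q$ denotes the norm of $L^q(\Omega)$. As in \cite{BVY22,LaVa18}, the expression $\sqrt{\mu(\rho)}\na v$ is represented by a matrix $\mathbb{T}_\mu$ such that
\begin{align}\label{1.T}
 \sqrt{\mu(\rho)}\,\mathbb{T}_\mu=\na(\mu(\rho)v)
 -\frac{2\alpha\nu}{2\alpha-1}\sqrt\rho v\otimes\na\rho^{\alpha-1/2}
\end{align}
in the sense of distributions. We write $\mathbb{S}_\mu=\frac12(\mathbb{T}_\mu+\mathbb{T}_\mu^T)+(\alpha-1)(\tr\mathbb{T}_\mu)\mathbb{I}$.

\begin{definition}[Weak solution]
A triple $(\rho,v,f)$ of measurable functions with $\rho,f\ge0$ is a {\em weak solution} to \eqref{1.rho}--\eqref{1.ic} on $[0,T]$ if
\begin{align*}
 &\rho\in C^0([0,T];L^1(\Omega)),\quad \rho^{\alpha-1/2}\in L^\infty(0,T;H^1(\Omega)),\quad
 p(\rho)\in L^1(0,T;W^{1,1}(\Omega)),\\
 &f\in L^\infty((0,T)\times Q),\quad n,\ \sqrt{\kappa(\rho)n}\,v\in L^2(\Omega_T),
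\end{align*}
if \eqref{1.T} holds for some $\mathbb{T}_\mu\in L^2(\Omega_T)$, if for a.e.\ $t\in(0,T)$,
\begin{align}\label{1.ei}
 E(t)+\int_0^t\int_\Omega\bigg(\mathbb{S}_\mu:\mathbb{T}_\mu
 +\kappa(\rho)\int_{\R^3}|v-\xi|^2fd\xi\bigg)dxds\le E(0),
\end{align}
and if, for all smooth compactly supported test functions vanishing near $t=T$,
\begin{align}
 &\int_{\Omega_T}\rho(\pa_t\phi+v\cdot\na\phi)dxdt+\int_\Omega\rho^0\phi(0)dx=0,\label{1.wrho}\\
 &\int_{\Omega_T}\Big(\rho v\cdot\pa_t\psi+\big(\rho v\otimes v+p(\rho)\mathbb{I}
 -\sqrt{\mu(\rho)}\,\mathbb{S}_\mu\big):\na\psi+\kappa(\rho)(j-nv)\cdot\psi\Big)dxdt\label{1.wv}\\
 &\hspace{8cm}+\int_\Omega\rho^0v^0\cdot\psi(0)dx=0,\nonumber\\
 &\int_0^T\int_Qf\big(\pa_t\Phi+\xi\cdot\na_x\Phi+\kappa(\rho)(v-\xi)\cdot\na_\xi\Phi\big)dxd\xi dt
 +\int_Qf^0\Phi(0)dxd\xi=0.\label{1.wf}
\end{align}
\end{definition}

The values of $v$ on $\{\rho=0\}$ matter only if $\kappa(0)>0$. In that case, they are part of the unknown, and the same function $v$ appears in \eqref{1.wv} and \eqref{1.wf}.

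\subsection{Main results}

We assume that $\rho^0\ge0$, $f^0\ge0$, and
\begin{equation}\label{1.init}
\begin{aligned}
 &\rho^0\in L^\gamma(\Omega),\quad (\rho^0)^{\alpha-1/2}\in H^1(\Omega),\quad
 \sqrt{\rho^0}v^0\in L^2(\Omega),\\
 &f^0\in L^\infty(Q),\quad (1+|\xi|^2)f^0\in L^1(Q).
\end{aligned}
\end{equation}

\begin{theorem}[Existence for a polytropic gas]\label{thm.1}
Let $T>0$, $p(\rho)=\rho^\gamma$ with $\gamma>1$, and let \eqref{1.mu}, \eqref{1.kappa}, and \eqref{1.init} hold. Then \eqref{1.rho}--\eqref{1.ic} has a weak solution on $[0,T]$.
\end{theorem}

The linear coefficient $\kappa(\rho)=\rho$ of \cite{ChSh26,LiSh21} violates \eqref{1.kappa} only for large densities. It can be treated if the pressure excludes them.

\begin{theorem}[Existence for a hard-core gas with linear drag]\label{thm.2}
Let $T>0$, $\kappa(\rho)=\rho$, and $p(\rho)=\rho^\gamma+\rho^2(1-\rho)^{-\sigma}$ with $\gamma>1$ and $\sigma>4$. Let \eqref{1.mu} and \eqref{1.init} hold, and let $\|\rho^0\|_\infty<1$. Then \eqref{1.rho}--\eqref{1.ic} has a weak solution on $[0,T]$ with $\rho<1$ a.e.
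\end{theorem}

Two cases are not covered and remain open: $\kappa(\rho)=\rho$ with a polytropic pressure, where we lose the upper bound for $f$, and $\kappa=1$ with $\alpha<2$, where the last integral in \eqref{1.key} is not controlled near vacuum.

Section \ref{sec.aux} contains the bound for \eqref{1.n2} and some inequalities for the gas density. Theorem \ref{thm.1} is proved in Section \ref{sec.1} and Theorem \ref{thm.2} in Section \ref{sec.2}.

\section{Two auxiliary lemmas}\label{sec.aux}

We use the following case of \cite[Theorem 2.3]{Ser18}. If $\mathcal{O}\subset\R^4$ is bounded, open, and convex with outer normal $\vec n$, and $A$ is a Lipschitz field of symmetric positive semidefinite $4\times4$ matrices, then
\begin{align}\label{2.serre}
 \int_{\mathcal O}(\det A)^{1/3}\le C\big(\|A\vec n\|_{L^1(\pa\mathcal O)}
 +\|\diver A\|_{L^1(\mathcal O)}\big)^{4/3}.
\end{align}

\begin{lemma}\label{lem.n2}
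Let $f\ge0$ be a compactly supported Lipschitz solution to $\pa_tf+\xi\cdot\na_xf+\diver_\xi(Gf)=0$ in $[0,T]\times Q$, where $G$ is locally bounded. Then
\begin{align*}
 \int_{\Omega_T}n^2dxdt\le C\|f\|_{L^\infty}^{2/3}\bigg((1+T)\sup_t\int_Q(1+|\xi|^2)fdxd\xi
 +\|Gf\|_{L^1((0,T)\times Q)}\bigg)^{4/3}.
\end{align*}
\end{lemma}

\begin{proof}
The matrix $A=\int(1,\xi)\otimes(1,\xi)fd\xi$ satisfies $\diver_{t,x}A=(0,\int Gfd\xi)$. Extend it periodically, and let $0\le\zeta\in C_0^\infty(B)$ equal one on $[0,1]^3$, where $B$ is a ball. Applying \eqref{2.serre} to $\zeta A$ on $(0,T)\times B$, we bound $\int_{\Omega_T}(\det A)^{1/3}$ by a multiple of the last factor in the claim.

Where $n>0$, we have $\det A=n\det\Pi$ with the positive definite matrix $\Pi=\int(\xi-j/n)\otimes(\xi-j/n)fd\xi$. Splitting the integral of a function $g\ge0$ at an optimal radius gives
\begin{align}\label{2.mom}
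 \int_{\R^3}gd\xi\le C\|g\|_{L^\infty}^{2/5}\bigg(\int_{\R^3}|\xi|^2gd\xi\bigg)^{3/5}.
\end{align}
We apply \eqref{2.mom} after a volume-preserving affine change of $\xi$ that removes the mean and transforms $\Pi$ into $(\det\Pi)^{1/3}\mathbb{I}$. This yields $n^5\le C\|f\|_{L^\infty}^2\det\Pi$, that is, $n^2\le C\|f\|_{L^\infty}^{2/3}(\det A)^{1/3}$.
\end{proof}

For $0<\eps\le1$, we introduce
\begin{align*}
 \beta=\min\{\alpha,3/4\},\quad\mu_\eps=\mu+\eps\rho^\beta,\quad
 \lambda_\eps=\rho\mu_\eps'-\mu_\eps,\quad
 \Sigma(\mathbb{M})=\mu_\eps\mathbb{M}+\lambda_\eps(\tr\mathbb{M})\mathbb{I}.
\end{align*}
Since $\beta\mu_\eps\le\rho\mu_\eps'\le2\mu_\eps$ and $(\tr\mathbb{M})^2\le3|\mathbb{M}|^2$, every matrix $\mathbb M$ satisfies
\begin{align}\label{2.coer}
 \Sigma(\mathbb{M}):\mathbb{M}\ge c_0\mu_\eps|\mathbb{M}|^2,\quad
 |\Sigma(\mathbb{M})|\le C\mu_\eps|\mathbb{M}|,\quad\mbox{where }c_0=3\beta-2>0.
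\end{align}
For a smooth function $\rho>0$, we define the gradient field $z=\na\mu_\eps(\rho)/\rho$. We also recall that, for all $r>0$,
\begin{align}\label{2.sob}
 \|g\|_6\le C(r)(\|\na g\|_2+\|g\|_r).
\end{align}

\begin{lemma}\label{lem.rho}
Let $\rho>0$ be smooth.
\begin{enumerate}
\item[\rm(i)] It holds that $\int_\Omega\mu_\eps\rho^{-2}|\diver(\rho z)|^2dx\le C\int_\Omega\mu_\eps|\na z|^2dx$ with $C$ independent of $\eps$.
\item[\rm(ii)] For $\delta>0$, it holds that $\|\rho^{\alpha/2}\|_{5/2}\le C(\delta,\|\rho\|_1)+\delta\int_\Omega\rho|z|^2dx$.
\item[\rm(iii)] If $\int_\Omega(\rho+\rho^{-1}+\mu_\eps|\na z|^2)dx\le\Lambda$, then $\|\log\rho\|_{H^2(\Omega)}\le C(\eps,\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $I=\int_\Omega\rho|z|^4/\mu_\eps'\,dx$. Since $\na\rho=\rho z/\mu_\eps'$,
\begin{align*}
 I=\int_\Omega\na\rho\cdot z|z|^2dx=-\int_\Omega\rho\diver(|z|^2z)dx
 \le CI^{1/2}\bigg(\int_\Omega\rho\mu_\eps'|\na z|^2dx\bigg)^{1/2}.
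\end{align*}
Hence $I\le C\int_\Omega\mu_\eps|\na z|^2dx$. Now (i) follows from $\rho^{-1}\diver(\rho z)=\diver z+|z|^2/\mu_\eps'$ and $\mu_\eps\le\rho\mu_\eps'/\beta$.

For (ii), we use $5\alpha/4\le6\alpha-3$, $|\na\rho^{\alpha-1/2}|^2\le C\rho|z|^2$, and \eqref{2.sob}:
\begin{align*}
 \|\rho^{\alpha/2}\|_{5/2}\le\|\rho\|_{6\alpha-3}^{\alpha/2}
 =\|\rho^{\alpha-1/2}\|_6^{\alpha/(2\alpha-1)}
 \le C\bigg(1+\int_\Omega\rho|z|^2dx\bigg)^{\alpha/(4\alpha-2)}.
\end{align*}
The last exponent is smaller than one since $\alpha>2/3$, and Young's inequality applies.

For (iii), let $s=(3\beta-2)/4\in(0,1/16]$. From $\mu_\eps'\ge\eps\beta\rho^{\beta-1}$ we obtain
\[
 I=\int_\Omega(\mu_\eps'/\rho)^3|\na\rho|^4dx\ge c\eps^3\|\na\rho^s\|_4^4.
\]
By Morrey's inequality, $\rho^s$ is $1/4$-H\"older continuous with a constant $C_1=C_1(\eps,\Lambda)$. As $\min\rho\le\Lambda$, the density is bounded from above. If $g=\min\rho^s$, then $\rho^s\le2g$ on a ball of radius $r=\min\{(g/C_1)^4,1/2\}$, so $\Lambda\ge cr^3(2g)^{-1/s}$. Since $1/s>12$, this bounds $g$ from below. Consequently, $\|z\|_4$ and $\|\na z\|_2$ are bounded, and (iii) follows from $\na\log\rho=z/\mu_\eps'(\rho)$.
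\end{proof}

\section{Proof of Theorem \ref{thm.1}}\label{sec.1}

We introduce an approximate system that contains a switch $\theta(t)\in\{0,1\}$. The energy and BD entropy inequalities are derived for an arbitrary switch. They allow us to choose $\theta$ such that the solution is global and $\theta=1$ outside a small set. Finally, we remove all regularizations in one limit.

\subsection{Solution of an approximate system}

Let $(\eta_k)$ be standard mollifiers on $\Omega$ and set
\begin{align*}
 \rho_k^0=\big(\eta_k*(\rho^0)^{\alpha-1/2}+1/k\big)^{1/(\alpha-1/2)},\quad
 v_k^0=(\rho_k^0)^{-1/2}\eta_k*(\sqrt{\rho^0}v^0).
\end{align*}
Choose nonzero functions $0\le f_k^0\in C_0^\infty(Q)$, bounded in $L^\infty(Q)$, with $(1+|\xi|^2)(f_k^0-f^0)\to0$ in $L^1(Q)$. Then $\rho_k^0\to\rho^0$ in $L^\gamma(\Omega)$, $\sqrt{\rho_k^0}v_k^0\to\sqrt{\rho^0}v^0$ in $L^2(\Omega)$, and $\na(\rho_k^0)^{\alpha-1/2}$ is bounded in $L^2(\Omega)$. Each $\rho_k^0$ is smooth and positive, so there is a decreasing sequence $\eps_k\to0$ such that
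\begin{align}\label{3.data}
 \sup_k\int_\Omega\frac{|\na\mu_{\eps_k}(\rho_k^0)|^2+\eps_k^8}{\rho_k^0}dx<\infty.
\end{align}
From now on, $\eps$ runs through this sequence and the initial data are the corresponding smooth ones. Constants $C$ are independent of $\eps$ and $\theta$, while constants $C_\eps$ are independent of $\theta$.

Let $\omega$ be the heat kernel on $\Omega$ at time $\eps$, which is smooth, positive, and even. We write $g_\omega=\omega*g$ for the convolution in $x$ and define
\begin{align*}
 &b=\theta v-\eps z,\quad d=\frac{1}{\rho\mu_\eps'(\rho)},\quad
 \vartheta=\frac{\mu(\rho)}{\mu_\eps(\rho)},\quad u=\frac{j_\omega}{n_\omega},\quad
 \widetilde v=\vartheta v+(1-\vartheta)u,\\
 &F=\kappa(\rho)(j_\omega-n_\omega\widetilde v)=\kappa(\rho)\vartheta(j_\omega-n_\omega v),\quad
 G=\theta\,\omega*\big(\kappa(\rho)(\widetilde v-\xi)\big).
\end{align*}
The factor $\vartheta$ will compensate for the artificial viscosity in \eqref{1.key}. The approximate system is
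\begin{align}
 &\pa_t\rho+\diver(\rho b)=0,\label{3.rho}\\
 &\pa_t(\rho v)+\diver(\rho v\otimes b)=\diver\Sigma\big(\theta\D(v)+\eps\na v\big)
 +\theta\big(F-\na p(\rho)-\eps^8dv\big),\label{3.v}\\
 &\pa_tf+\xi\cdot\na_xf+\diver_\xi(Gf)=0.\label{3.f}
\end{align}
It conserves the masses of the gas and of the particles. By a {\em smooth state} we mean a triple of smooth functions $(\rho,v,f)$ such that $\rho>0$ and $f\ge0$ has compact support and the prescribed mass. We measure it by
\begin{align*}
 Y=\|\log\rho\|_{H^2(\Omega)}+\|v\|_{H^1(\Omega)}+R,\quad
 R=\max\{|\xi|:(x,\xi)\in\operatorname{supp}f\}.
\end{align*}

\begin{lemma}[Smooth solutions]\label{lem.loc}
Fix $\eps$, and let $\theta\in\{0,1\}$ be constant.
\begin{enumerate}
\item[\rm(i)] If $\theta=0$, every smooth state generates a global smooth solution.
\item[\rm(ii)] For every $L\ge1$, there are $N(L)\ge L$ and $\tau(L)>0$ such that every smooth state with $Y\le L$ generates a smooth solution on $[0,\tau(L)]$. Any smooth solution with $Y(0)\le L$ satisfies $Y(t)\le N(L)$ for $t\le\tau(L)$.
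\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta=0$, the particles move freely and $\pa_t\rho=\eps\Delta\mu_\eps(\rho)$. By the maximum principle, this scalar equation is uniformly parabolic, so it has a global smooth positive solution \cite[Chap.~V]{LSU68}. Then \eqref{3.v} is a linear system for $v$ with smooth coefficients, which is strongly parabolic by \eqref{2.coer}. This proves (i).

For (ii), set $\ell=\log\rho$, $U=(\na\ell,v)$, and $\mathbb{M}=\theta\D(v)+\eps\na v$. Equations \eqref{3.rho}--\eqref{3.v} become
\begin{equation}\label{3.lv}
\begin{aligned}
 \pa_t\ell&=\eps\diver(\mu_\eps'\na\ell)-\theta\diver v-b\cdot\na\ell,\\
 \pa_tv&=\diver(\rho^{-1}\Sigma(\mathbb{M}))+\rho^{-1}\Sigma(\mathbb{M})\na\ell
 -(b\cdot\na)v+\theta\rho^{-1}(F-\na p-\eps^8dv).
\end{aligned}
\end{equation}
Choose $\Lambda=\Lambda(L)$ such that $Y\le L$ implies $\|\ell\|_\infty,R\le\Lambda-1$. We argue on an interval where $\|\ell\|_\infty,R\le\Lambda$. In this proof, constants may depend on $\eps$, $\Lambda$, and the order $k\ge1$ of differentiation. All derivatives of $n_\omega$ and $j_\omega$ in $x$ are bounded. For smooth $\Phi$ and $|a|+|a'|\le k$, we have the Moser estimates \cite[Chap.~13, Sec.~3]{Tay11}
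\begin{align*}
 &\|\na\Phi(\ell)\|_{H^k}\le C\|\ell\|_{H^{k+1}},\\
 &\|\pa^ag_1\pa^{a'}g_2\|_2\le C\big(\|g_1\|_\infty\|g_2\|_{H^k}+\|g_1\|_{H^k}\|g_2\|_\infty\big).
\end{align*}
We differentiate the first equation in \eqref{3.lv} up to $k+1$ times and the second one up to $k$ times, test with the corresponding derivative, and integrate by parts once. The principal terms are coercive by \eqref{2.coer}. The commutators and the quadratic terms are sums of products $\pa^ag_1\pa^{a'}g_2$ with $|a|+|a'|\le k$, where each $g_i$ is a component of $v$ or of some $\na\Phi(\ell)$. The Moser estimates apply to these and to the last term in \eqref{3.lv}. By Young's inequality,
\begin{align*}
 \frac{d}{dt}\|\ell\|_{H^{k+1}}^2+c\|\ell\|_{H^{k+2}}^2\le C\|v\|_{H^{k+1}}^2+B_k,\quad
 \frac{d}{dt}\|v\|_{H^k}^2+c\|v\|_{H^{k+1}}^2\le B_k,
\end{align*}
where $B_k=C(1+\|U\|_\infty^2)(1+\|\ell\|_{H^{k+1}}^2+\|v\|_{H^k}^2)$. Thus, for a large constant $A_k$, the function $y_k=1+\|\ell\|_{H^{k+1}}^2+A_k\|v\|_{H^k}^2$ satisfies
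\begin{align}\label{3.yk}
 y_k'+c\|U\|_{H^{k+1}}^2\le C(1+\|U\|_\infty^2)y_k.
\end{align}
For $k=1$, Agmon's inequality $\|U\|_\infty^2\le C\|U\|_{H^1}\|U\|_{H^2}$ leads to $y_1'+\frac c2\|U\|_{H^2}^2\le Cy_1^3$. Hence $y_1$ and $\int\|U\|_\infty^2dt$ are bounded in terms of $L$ up to a time that depends only on $L$. By \eqref{3.yk} and Gronwall's lemma, every $y_k$ stays bounded up to that time.

Moreover, $\|\pa_t\ell\|_2\le C$, so interpolation gives $\|\ell(t)-\ell(0)\|_\infty\le Ct^{1/4}$. The characteristics of \eqref{3.f} solve
\begin{align}\label{3.char}
 X'=\Xi,\quad\Xi'=\theta\big((\kappa\widetilde v)_\omega(X)-\kappa_\omega(X)\Xi\big).
\end{align}
Since $\kappa_\omega\ge0$ and $|u|\le R$, we have $R(t)\le R(0)+Ct$. Therefore, the bounds $\|\ell\|_\infty,R\le\Lambda$ persist up to some time $\tau(L)$. This proves the a priori estimate.

For existence, we project \eqref{3.lv} onto finitely many Fourier modes and regard $(X,\Xi)$ as a continuous function on $\operatorname{supp}f(0)$, using
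\[
 (n_\omega,j_\omega)(t,x)=\int_Q(1,\Xi(t))\,\omega(x-X(t))f(0)\,dyd\xi.
\]
Together with \eqref{3.char}, this is an ordinary differential equation in a Banach space whose right-hand side is Lipschitz on bounded sets. The projection commutes with derivatives, so the above estimates hold uniformly in the number of modes. The vector field in \eqref{3.char} is locally bounded together with all its derivatives in $(x,\xi)$. The Arzel\`a--Ascoli theorem now provides a smooth solution on $[0,\tau(L)]$.
\end{proof}

In the next two lemmas, $\theta$ is piecewise constant and $(\rho,v,f)$ is a solution on $[0,T]$ that is continuous in time and smooth on each closed interval of constancy of $\theta$. We set
\begin{align*}
 D_0=\int_Q\kappa(\rho)f_\omega\big(\vartheta|v-\xi|^2+(1-\vartheta)|u-\xi|^2\big)dxd\xi
 \ \ge\ \int_Q\kappa(\rho)f_\omega|\widetilde v-\xi|^2dxd\xi.
\end{align*}

\begin{lemma}[Approximate energy inequality]\label{lem.en}
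It holds that
\begin{align}\label{3.en}
 \frac{dE}{dt}+\theta D_0+\int_\Omega\Big(\theta\Sigma(\D(v)):\D(v)+\theta\eps^8d|v|^2
 +c_0\eps\mu_\eps|\na v|^2\Big)dx\le0.
\end{align}
Furthermore, $R(t)\le C_\eps$ on $[0,T]$, and
\begin{align}
 &\|f\|_{L^\infty((0,T)\times Q)}+\sup_t\|n\|_{5/3}+\|n\|_{L^2(\Omega_T)}
 +\|Gf\|_{L^2((0,T)\times Q)}\le C,\label{3.part}\\
 &\int_{\Omega_T}\theta\kappa(\rho)n_\omega\big(\vartheta|v|^2+|\widetilde v|^2\big)dxdt\le C.\label{3.nv}
\end{align}
\end{lemma}

\begin{proof}
By the symmetry of $\omega$ and $\int f_\omega(u-\xi)d\xi=0$,
\begin{align}\label{3.exch}
 \frac12\frac{d}{dt}\int_Q|\xi|^2f+\theta\int_\Omega F\cdot v
 =\theta\int_Q\kappa f_\omega\big(\xi\cdot(\widetilde v-\xi)+\vartheta(\xi-v)\cdot v\big)=-\theta D_0.
\end{align}
Since $\na p\cdot z\ge0$, equation \eqref{3.rho} gives
\begin{align}\label{3.h}
 \frac{d}{dt}\int_\Omega h(\rho)dx=\int_\Omega\na p\cdot b\,dx\le\theta\int_\Omega\na p\cdot v\,dx.
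\end{align}
Testing \eqref{3.v} with $v$ and adding \eqref{3.exch} and \eqref{3.h}, we obtain \eqref{3.en}. Estimate \eqref{3.nv} follows from the bounds for $\int\theta D_0dt$ and $\int|\xi|^2f$.

As $\diver_\xi G\ge-3K$, we have $\|f(t)\|_{L^\infty}\le e^{3Kt}\|f(0)\|_{L^\infty}$, and \eqref{2.mom} bounds $\|n\|_{5/3}$. Jensen's inequality yields $\int_Q|G|^2f\le K\theta D_0$. Hence $Gf$ is bounded in $L^1$ and in $L^2$, and Lemma \ref{lem.n2} completes the proof of \eqref{3.part}. Finally, $n_\omega\ge1/C_\eps$, so \eqref{3.nv} implies that $\int_0^T\theta\|(\kappa\widetilde v)_\omega\|_\infty dt\le C_\eps$. The bound for $R$ follows from \eqref{3.char}.
\end{proof}

\subsection{BD entropy inequality}

Let $w=v+z$ and
\begin{align*}
 E_{BD}=\int_\Omega\bigg(\frac12\rho|w|^2+h(\rho)+\frac{\eps^8}{2\rho}
 +\frac12\int_{\R^3}|\xi|^2fd\xi\bigg)dx.
\end{align*}

\begin{lemma}[BD entropy inequality]\label{lem.bd}
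It holds that
\begin{align}\label{3.bd}
 \sup_{[0,T]}E_{BD}+\int_{\Omega_T}\Big((\theta+\eps)\mu_\eps|\na v|^2
 +\theta\na p\cdot z+\eps\mu_\eps|\na z|^2\Big)dxdt\le C+C_\eps|\{\theta=0\}|.
\end{align}
\end{lemma}

\begin{proof}
{\em Step 1: Entropy balance.} By \eqref{3.rho}, $\pa_t\mu_\eps+\diver(\mu_\eps b)+\lambda_\eps\diver b=0$. Taking the gradient and using the symmetry of $\na z$,
\begin{align*}
 \pa_t(\rho z)+\diver(\rho z\otimes b)=-\diver\Sigma(\theta\na v^T-\eps\na z).
\end{align*}
We add this equation to \eqref{3.v}:
\begin{align}\label{3.w}
 \pa_t(\rho w)+\diver(\rho w\otimes b)=\diver\big(\theta\mu_\eps\mathbb{A}(v)+\eps\Sigma(\na w)\big)
 +\theta(F-\na p-\eps^8dv).
\end{align}
Since $d\,z=\rho^{-2}\na\rho$, equation \eqref{3.rho} also gives
\begin{align*}
 \frac{d}{dt}\int_\Omega\frac{dx}{2\rho}=\int_\Omega d\,z\cdot b\,dx
 \le\theta\int_\Omega d\,z\cdot v\,dx.
\end{align*}
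We test \eqref{3.w} with $w$, observe that $\mathbb{A}(v):\na w=|\mathbb{A}(v)|^2$, and add \eqref{3.exch}, \eqref{3.h}, and $\eps^8$ times the last inequality. Dropping nonnegative terms on the left,
\begin{align}\label{3.bal}
 \frac{dE_{BD}}{dt}+\int_\Omega\Big(\theta\mu_\eps|\mathbb{A}(v)|^2+\theta\na p\cdot z
 +c_0\eps\mu_\eps|\na w|^2\Big)dx\le\theta\int_\Omega F\cdot z\,dx.
\end{align}

{\em Step 2: Reformulation of the drag term.} Define $H$ by $H(0)=0$ and $H'=\kappa\vartheta\mu_\eps'/\rho$. From $\vartheta\rho\mu_\eps'\le2\mu$ and \eqref{1.kappa}, we infer that
\begin{align}\label{3.H}
 0\le\rho H'(\rho)\le\frac{2\kappa\mu}{\rho}\le C\sqrt{\mu(\rho)},\quad 0\le H(\rho)\le C\rho^{\alpha/2}.
\end{align}
We have $F\cdot z=(j_\omega-n_\omega v)\cdot\na H(\rho)$. Equations $\pa_tn_\omega+\diver j_\omega=0$ and \eqref{3.rho} give
\begin{align*}
 \frac{d}{dt}\int_\Omega n_\omega H\,dx=\int_\Omega\Big((j_\omega-\theta n_\omega v)\cdot\na H
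 -\theta n_\omega\rho H'\diver v+\eps n_\omega H'\diver(\rho z)\Big)dx.
\end{align*}
Consequently,
\begin{align*}
 \theta\int_\Omega F\cdot z\,dx=\frac{d}{dt}\int_\Omega n_\omega H\,dx+J_1+J_2+J_3,
\end{align*}
where
\begin{align*}
 &J_1=\theta\int_\Omega n_\omega\rho H'\diver v\,dx,\quad
 J_2=-\eps\int_\Omega n_\omega H'\diver(\rho z)dx,\\
 &J_3=(1-\theta)\int_\Omega H\diver j_\omega\,dx.
\end{align*}

{\em Step 3: Estimation of $J_i$.} We use \eqref{3.H} and $\|n_\omega\|_q\le\|n\|_q$. For $J_2$, we also use Lemma \ref{lem.rho} (i) and $\na z=\na w-\na v$:
\begin{align*}
 J_1&\le C\|n\|_2^2+\theta\int_\Omega\mu_\eps|\D(v)|^2dx,\\
 J_2&\le C\eps\|n\|_2\|\sqrt{\mu_\eps}\na z\|_2
 \le C\|n\|_2^2+\frac{c_0\eps}{2}\int_\Omega\mu_\eps\big(|\na w|^2+|\na v|^2\big)dx.
\end{align*}
The term with $\na w$ is absorbed by the left-hand side of \eqref{3.bal}. The time integrals of the other terms are bounded by Lemma \ref{lem.en}. Since $\alpha\le2$, the mass bounds $\|H\|_1$, and the energy bounds $\|j\|_1$. Hence $J_3\le C_\eps(1-\theta)$.

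{\em Step 4: End of the proof.} By \eqref{3.part}, \eqref{3.H}, Lemma \ref{lem.rho} (ii), and $\rho|z|^2\le2\rho|w|^2+2\rho|v|^2$,
\begin{align*}
 0\le\int_\Omega n_\omega H\,dx\le C\|n\|_{5/3}\|\rho^{\alpha/2}\|_{5/2}\le C+\frac12E_{BD}.
\end{align*}
We integrate \eqref{3.bal} in time and note that $E_{BD}(0)\le C$ by \eqref{3.data}. Together with \eqref{3.en} and $|\na v|^2=|\D(v)|^2+|\mathbb{A}(v)|^2$, this gives \eqref{3.bd}.
\end{proof}

\begin{proposition}[Choice of the switch]\label{prop.sw}
For each $\eps$, there are a piecewise constant function $\theta:[0,T]\to\{0,1\}$ and a piecewise smooth solution to \eqref{3.rho}--\eqref{3.f} on $[0,T]$ such that $|\{\theta=0\}|\le\eps$ and the left-hand side of \eqref{3.bd} is bounded independently of $\eps$.
\end{proposition}

\begin{proof}
Let $L\ge\max\{1,Y(0)\}$, $N=N(L)$, $\tau=\min\{\tau(L),\tau(N)\}$, and $I_i=[i\tau,(i+1)\tau)$. Suppose that the solution has been constructed up to time $i\tau$. On $I_i$, we put $\theta=1$ if $Y(i\tau)\le N$ and $\theta=0$ otherwise. In both cases, Lemma \ref{lem.loc} extends the solution to $\overline{I_i}$. If $\theta=0$ on $I_i$, then $i\ge1$, and Lemma \ref{lem.loc} (ii) shows that $Y>L$ everywhere on $I_{i-1}$. Thus, within $[0,T]$,
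\begin{align}\label{3.off}
 |\{\theta=0\}|\le|\{Y>L\}|.
\end{align}

The right-hand side of \eqref{3.bd} is at most $C+C_\eps T$, independently of $L$. So $\int_\Omega\rho^{-1}dx\le C_\eps$ at all times, and for any $\Lambda>0$,
\[
 \int_\Omega\mu_\eps(|\na v|^2+|\na z|^2)dx\le\Lambda
\]
outside a set of times of measure at most $C_\eps/\Lambda$. Outside this set, Lemma \ref{lem.rho} (iii) bounds $\|\log\rho\|_{H^2}$, and hence $\rho$ and $1/\rho$. The energy and the last inequality then bound $\|v\|_{H^1}$, and Lemma \ref{lem.en} bounds $R$. Therefore $Y\le C(\eps,\Lambda)$ there, with a constant that does not depend on $L$. Choosing $L\ge C(\eps,\Lambda)$, we deduce from \eqref{3.off} that $|\{\theta=0\}|\le C_\eps/\Lambda$. For large $\Lambda$, this measure is at most $\eps$, and the last term in \eqref{3.bd} is at most one.
\end{proof}

\subsection{Limit $\eps\to0$}\label{sec.lim}

We now attach the index $\eps$ to the solution from Proposition \ref{prop.sw} and to the quantities built from it, except for $n_\omega$, $j_\omega$, and $f_\omega$. Subsequences are not relabeled. We may assume that $\theta_\eps\to1$ a.e. The quantities $\sqrt{\rho_\eps}v_\eps$, $\sqrt{\rho_\eps}z_\eps$, and $\na\rho_\eps^{\alpha-1/2}$ are bounded in $L^\infty(0,T;L^2(\Omega))$.

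{\em Step 1: Density and pressure.} By \eqref{2.sob} and Rellich's theorem, the functions $\rho_\eps(t)$ lie in a fixed compact subset of $L^q(\Omega)$ for each $1\le q<6\alpha-3$. Since $\rho_\eps b_\eps$ is bounded in $L^\infty(0,T;L^1(\Omega))$, they are equi-Lipschitz in time with values in $H^{-3}(\Omega)$. Hence
\begin{align*}
 \rho_\eps\to\rho\quad\mbox{in }C^0([0,T];L^q(\Omega))\mbox{ for }1\le q<6\alpha-3\mbox{ and a.e.}
\end{align*}
As $\max\{1,\alpha\}<6\alpha-3$, both $\sqrt{\rho_\eps}$ and $\sqrt{\mu(\rho_\eps)}$ converge strongly in $L^2(\Omega_T)$.

Let $\Gamma_\eps=\rho_\eps^{(\gamma+\alpha-1)/2}$. Then $|\na\Gamma_\eps|^2\le C\na p(\rho_\eps)\cdot z_\eps$, and by \eqref{2.sob} and \eqref{3.bd},
\begin{align*}
 \int_{\Omega_T}\theta_\eps\rho_\eps^{5\gamma/3+\alpha-1}dxdt
 \le\int_0^T\theta_\eps\|\rho_\eps^\gamma\|_1^{2/3}\|\Gamma_\eps\|_6^2dt\le C.
\end{align*}
The exponent on the left exceeds both $\gamma$ and $\gamma+1-\alpha>0$. By Vitali's theorem, $\theta_\eps p(\rho_\eps)\to p(\rho)$ in $L^1(\Omega_T)$, and $g_\eps=\theta_\eps\rho_\eps^{(\gamma+1-\alpha)/2}$ converges in $L^2(\Omega_T)$. With $W_\eps$ a constant multiple of $\theta_\eps\na\Gamma_\eps$, we obtain
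\begin{equation}\label{3.press}
\begin{aligned}
 &\theta_\eps\na p(\rho_\eps)=g_\eps W_\eps,\quad g_\eps\to g\mbox{ and }
 W_\eps\rightharpoonup W\mbox{ in }L^2(\Omega_T),\\
 &g=0\mbox{ on }\{\rho=0\},\quad gW=\na p(\rho).
\end{aligned}
\end{equation}

{\em Step 2: Stress and artificial friction.} The matrices $\mathbb{T}_{\mu,\eps}=\theta_\eps\sqrt{\mu(\rho_\eps)}\na v_\eps$ converge weakly in $L^2(\Omega_T)$ to some $\mathbb{T}_\mu$. Define $\mathbb{S}_{\mu,\eps}$ from $\mathbb{T}_{\mu,\eps}$ in the same way as $\mathbb{S}_\mu$ from $\mathbb{T}_\mu$. Using $\eps\rho^\beta\le\sqrt\eps\rho^{\beta/2}\sqrt{\mu_\eps}$ and \eqref{3.bd}, we find that
\begin{align}\label{3.stress}
 \big\|\Sigma(\theta_\eps\D(v_\eps)+\eps\na v_\eps)
 -\sqrt{\mu(\rho_\eps)}\,\mathbb{S}_{\mu,\eps}\big\|_{L^1(\Omega_T)}\le C\sqrt\eps.
\end{align}
Next, $d_\eps\le C\eps^{-1}\rho_\eps^{-\beta}$ and $\int_\Omega\rho_\eps^{-1}dx\le C\eps^{-8}$ imply that $\eps^8\int_\Omega d_\eps dx\le C\eps^{7-8\beta}\le C\eps$. Thus, by \eqref{3.en},
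\begin{align}\label{3.fric}
 \|\theta_\eps\eps^8d_\eps v_\eps\|_{L^1(\Omega_T)}\le C\sqrt\eps.
\end{align}

{\em Step 3: Momentum.} The bound for $D_0$ shows that $\theta_\eps F_\eps$ is bounded in $L^1(\Omega_T)$. By \eqref{3.v} and \eqref{3.press}--\eqref{3.fric}, the time derivative of $m_\eps=\rho_\eps v_\eps$ is bounded in $L^1(0,T;H^{-3}(\Omega))$. So, for each fixed mollifier $\eta_k$, the sequence $\eta_k*m_\eps$ is relatively compact in $L^1(\Omega_T)$.

Let $\zeta_\delta\in C_0^\infty(0,\infty)$ take values in $[0,1]$ and equal one on $[\delta,1/\delta]$. For fixed $\delta$, the function $\theta_\eps\zeta_\delta(\rho_\eps)m_\eps$ is bounded in $L^1(0,T;W^{1,1}(\Omega))$. Indeed, on the support of $\zeta_\delta(\rho_\eps)$, each of $\theta_\eps\na v_\eps$, $v_\eps$, and $\na\rho_\eps$ is bounded in $L^2$. The bounds for $\sqrt{\rho_\eps}v_\eps$ and $\rho_\eps^\gamma$ give
\[
 \|m_\eps-\theta_\eps\zeta_\delta(\rho_\eps)m_\eps\|_{L^1(\Omega_T)}
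 \le C\big(\eps+\delta^{1/2}+\delta^{(\gamma-1)/2}\big).
\]
It follows that $\limsup_\eps\|m_\eps-\eta_k*m_\eps\|_{L^1(\Omega_T)}\to0$ as $k\to\infty$. Hence $m_\eps\to m$ in $L^1(\Omega_T)$ and a.e., and Fatou's lemma shows that $m=0$ a.e.\ on $\{\rho=0\}$. We define $v=m/\rho$ on $\{\rho>0\}$. Then $v_\eps\to v$ a.e.\ on this set, and $\sqrt\rho v\in L^\infty(0,T;L^2(\Omega))$. Since $\rho_\eps b_\eps\to\rho v$ in $L^1(\Omega_T)$, we obtain \eqref{1.wrho}. By dominated convergence, for bounded continuous $B$ and $q\in\{1,2\}$,
\begin{align}\label{3.dom}
 a_\eps\to a\mbox{ in }L^q(\Omega_T),\ a=0\mbox{ on }\{\rho=0\}
 \quad\Longrightarrow\quad a_\eps B(v_\eps)\to aB(v)\mbox{ in }L^q(\Omega_T).
\end{align}

{\em Step 4: Particles and drag.} We may assume that $f_\eps\rightharpoonup f$ weakly* in $L^\infty$. The averaging lemma of DiPerna and Lions \cite{DiLi89} states the following. If $\pa_tg+\xi\cdot\na_xg=g_0+\diver_\xi g_1$ in $\R\times\R^3\times\R^3$ and $\psi\in C_0^\infty(\R^3)$, then the $H^{1/4}(\R^4)$ norm of $\int g\psi\,d\xi$ is bounded by the $L^2$ norms of $g$, $g_0$, and $g_1$. By \eqref{3.part} and the energy bound, it applies to $f_\eps$ multiplied by a cutoff in $(t,x)$. Approximating a test function by sums of products, we infer that $\int f_\eps\Psi d\xi\to\int f\Psi d\xi$ in $L^1(\Omega_T)$ for all continuous compactly supported $\Psi(t,x,\xi)$. The second moments are bounded, so $n_\eps\to n$ and $j_\eps\to j$ in $L^1(\Omega_T)$. The same limits hold after convolution with $\omega$, and we may assume that $n_\omega$ and $j_\omega$ converge a.e. In particular, $\widetilde v_\eps\to v$ a.e.\ on $\{\rho>0,\,n>0\}$.

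By \eqref{3.nv}, the functions $V_\eps=\theta_\eps\sqrt{\kappa(\rho_\eps)n_\omega}\,\widetilde v_\eps$ converge weakly in $L^2(\Omega_T)$ to some $V$, and $V=\sqrt{\kappa(\rho)n}\,v$ on $\{\rho>0,\,n>0\}$. On $\{\rho=0\}$, we define $v=V/\sqrt{\kappa(0)n}$ where $\kappa(0)n>0$, and $v=0$ elsewhere. Then $V=\sqrt{\kappa(\rho)n}\,v$ wherever $\kappa(\rho)n>0$. We claim that
\begin{align}\label{3.drag}
 a_\eps\to a\mbox{ in }L^1(\Omega_T),\ |a_\eps|\le Cn_\omega\quad\Longrightarrow\quad
 \theta_\eps\kappa(\rho_\eps)\widetilde v_\eps a_\eps\rightharpoonup\kappa(\rho)va
 \mbox{ in }L^1(\Omega_T).
\end{align}
Indeed, $\sqrt{\kappa(\rho_\eps)}\,a_\eps/\sqrt{n_\omega}$ is dominated by $C\sqrt{n_\omega}$. It therefore converges in $L^2(\Omega_T)$ to $\sqrt{\kappa(\rho)}\,a/\sqrt n$, understood as zero where $n=0$. Multiplying by $V_\eps$ proves the claim.

Choosing $a_\eps=\omega*\int f_\eps\na_\xi\Phi\,d\xi$ in \eqref{3.drag}, and using $\omega*\kappa(\rho_\eps)\to\kappa(\rho)$ in $L^1(\Omega_T)$, we pass to the limit in \eqref{3.f} and obtain \eqref{1.wf}. The choice $a_\eps=n_\omega$ gives
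\begin{align}\label{3.F}
 \theta_\eps F_\eps\rightharpoonup\kappa(\rho)(j-nv)\quad\mbox{weakly in }L^1(\Omega_T).
\end{align}
Moreover, the Cauchy--Schwarz inequality, the bound for $D_0$, and \eqref{3.nv} yield, for $k>0$,
\begin{align}\label{3.tail}
 \int_{\{|v_\eps|>k\}}\theta_\eps|F_\eps|dxdt
 \le C\bigg(\int_{\{|v_\eps|>k\}}\theta_\eps\kappa(\rho_\eps)\vartheta_\eps n_\omega dxdt\bigg)^{1/2}
 \le\frac Ck.
\end{align}

{\em Step 5: Renormalization of the velocity.} Fix $i\in\{1,2,3\}$ and $\chi\in C_0^\infty(\R^3)$ with $\chi(y)=y_i$ for $|y|\le1$. The function $\chi_k(y)=k\chi(y/k)$ satisfies $|\chi_k(y)|\le C|y|$, $|\chi_k'|\le C$, $|\chi_k''|\le C/k$, and $\chi_k'(y)=e_i$ for $|y|\le k$. Write $\Sigma_\eps$ for the stress in \eqref{3.v}. We test \eqref{3.v} with $\chi_k'(v_\eps)\phi$ and use \eqref{3.rho}:
\begin{align*}
 &\int_{\Omega_T}\Big(\rho_\eps\chi_k(v_\eps)(\pa_t\phi+b_\eps\cdot\na\phi)
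 -\Sigma_\eps:(\chi_k'(v_\eps)\otimes\na\phi)\Big)dxdt
 +\int_\Omega(\rho_\eps\chi_k(v_\eps)\phi)(0)dx\\
 &\quad+\int_{\Omega_T}\theta_\eps\big(F_\eps-\na p(\rho_\eps)-\eps^8d_\eps v_\eps\big)\cdot\chi_k'(v_\eps)\phi\,dxdt
 =\int_{\Omega_T}\Sigma_\eps:\na(\chi_k'(v_\eps))\phi\,dxdt.
\end{align*}
By \eqref{3.bd}, the right-hand side is at most $C(\phi)/k$ in modulus. By \eqref{3.tail}, replacing $F_\eps\cdot\chi_k'(v_\eps)$ by $F_\eps\cdot e_i$ causes an error of the same size. The functions $\chi_k(y)$, $y\chi_k(y)$, and $\chi_k'(y)$ are bounded, and $\eps\rho_\eps z_\eps\to0$ in $L^1(\Omega_T)$. Thus, \eqref{3.press}--\eqref{3.dom} and \eqref{3.F} allow us to let $\eps\to0$:
\begin{align*}
 \bigg|&\int_{\Omega_T}\Big(\rho\chi_k(v)(\pa_t\phi+v\cdot\na\phi)
 -\sqrt{\mu(\rho)}\,\mathbb{S}_\mu:(\chi_k'(v)\otimes\na\phi)-\na p(\rho)\cdot\chi_k'(v)\phi\Big)dxdt\\
 &+\int_{\Omega_T}\kappa(\rho)(j-nv)\cdot e_i\phi\,dxdt
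 +\int_\Omega\rho^0\chi_k(v^0)\phi(0)dx\bigg|\le\frac{C(\phi)}{k}.
\end{align*}
The limit $k\to\infty$, by dominated convergence, gives \eqref{1.wv}. Next, we start from
\begin{align*}
 \theta_\eps\na\big(\mu(\rho_\eps)\chi_k(v_\eps)\big)
 =\sqrt{\mu(\rho_\eps)}\,\mathbb{T}_{\mu,\eps}^T\chi_k'(v_\eps)
 +\frac{2\alpha\nu}{2\alpha-1}\theta_\eps\sqrt{\rho_\eps}\chi_k(v_\eps)\na\rho_\eps^{\alpha-1/2}.
\end{align*}
By \eqref{3.dom}, each term on the right is the product of a strongly and a weakly convergent sequence in $L^2(\Omega_T)$, and $\theta_\eps\mu(\rho_\eps)\chi_k(v_\eps)$ converges in $L^1(\Omega_T)$. Letting $\eps\to0$ and then $k\to\infty$ proves \eqref{1.T}.

{\em Step 6: Energy inequality.} We integrate \eqref{3.en} over $(0,t)$, multiply by a nonnegative test function of $t$, and integrate again. The initial energies converge. The energy is lower semicontinuous by Fatou's lemma and the weak* convergence of $f_\eps$. The viscous dissipation is at least $\mathbb{S}_{\mu,\eps}:\mathbb{T}_{\mu,\eps}$, which is a nonnegative quadratic form in $\mathbb{T}_{\mu,\eps}$ and thus weakly lower semicontinuous. For the friction, we use
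\[
 D_0\ge\int_Q\kappa(\rho_\eps)f_\omega\big(2(\widetilde v_\eps-\xi)\cdot\Psi-|\Psi|^2\big)dxd\xi
\]
for smooth compactly supported fields $\Psi(t,x,\xi)$. We pass to the limit by \eqref{3.drag} with $a_\eps=\int f_\omega\Psi d\xi$ and take the supremum over $\Psi$. This proves \eqref{1.ei}. The remaining regularity follows from the uniform bounds and \eqref{3.press}, and Theorem \ref{thm.1} is proved. \qed

\section{Proof of Theorem \ref{thm.2}}\label{sec.2}

Let $\kappa$ be a smooth bounded nonnegative function with $\kappa(s)=s$ on $[0,1]$. It satisfies \eqref{1.kappa}. The additional pressure $q(s)=s^2(1-s)^{-\sigma}$ fulfills
\begin{align}\label{4.q}
 2s(1-s)^{-\sigma-1}\le q'(s)\le\sigma s(1-s)^{-\sigma-1}\quad\mbox{for }0\le s<1.
\end{align}
For $\eps<1/8$, choose a smooth function $t_\eps$ with $0\le t_\eps'\le1$, $t_\eps(s)=s$ for $s\le1-2\eps$, and $t_\eps(s)=1-\eps$ for $s\ge1$. Let $\zeta$ be smooth with $1_{[0,1]}\le\zeta\le1_{[0,2]}$ on $[0,\infty)$, and set
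\begin{align*}
 q_\eps(\rho)=\int_0^\rho\zeta(s)q'(t_\eps(s))ds,\quad
 h_\eps(\rho)=\int_0^\rho(\rho-s)\frac{q_\eps'(s)}{s}ds,\quad
 \delta_\eps(\rho)=1-t_\eps(\rho).
\end{align*}
We repeat the construction of Section \ref{sec.1} with the pressure $\rho^\gamma+q_\eps(\rho)$, whose internal energy is $\rho^\gamma/(\gamma-1)+h_\eps(\rho)$. Lemmas \ref{lem.loc}--\ref{lem.bd} and Proposition \ref{prop.sw} use only that the pressure is smooth and increasing, that the internal energy is nonnegative, and that its initial integral is bounded. The last property holds because the approximate initial densities stay uniformly below one for small $\eps$; the initial energies also converge. Hence all uniform bounds remain valid, and they now include
\begin{align}\label{4.b}
 \sup_t\int_\Omega h_\eps(\rho_\eps)dx+\int_{\Omega_T}\theta_\eps q_\eps'(\rho_\eps)
 \rho_\eps^{\alpha-2}|\na\rho_\eps|^2dxdt\le C.
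\end{align}
It remains to show that $\rho<1$ a.e.\ and that $q_\eps$ satisfies the analogue of \eqref{3.press}.

We claim that $\delta_\eps^{1-\sigma}\le C(1+h_\eps)$. This is clear for $\rho\le3/4$. For $3/4\le\rho\le1$ and $\rho-\delta_\eps(\rho)\le s\le\rho$, we have $s\ge1/2$ and $\delta_\eps(s)\le2\delta_\eps(\rho)$. Integrating \eqref{4.q} over this interval in the definition of $h_\eps$ gives $h_\eps(\rho)\ge c\delta_\eps(\rho)^{1-\sigma}$. For $\rho\ge1$, the function $h_\eps$ is increasing and $\delta_\eps$ is constant. This proves the claim.

Consider $Z_\eps=\theta_\eps\big(\delta_\eps(\rho_\eps)^{(1-\sigma)/2}-2^{(\sigma-1)/2}\big)_+$. Its gradient vanishes outside $\{1/2\le\rho_\eps\le1\}$. By the claim, \eqref{4.q}, and \eqref{4.b}, it is bounded in $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$, and therefore in $L^{10/3}(\Omega_T)$. Thus,
\begin{align}\label{4.int}
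 \int_{\Omega_T}\theta_\eps\delta_\eps(\rho_\eps)^{-5(\sigma-1)/3}dxdt\le C.
\end{align}
Since $\delta_\eps(\rho_\eps)\to(1-\rho)_+$ a.e., Fatou's lemma shows that $\rho<1$ a.e. Now we write $\theta_\eps\na q_\eps(\rho_\eps)=g_\eps W_\eps$ with
\begin{align*}
 g_\eps=\theta_\eps\big(q_\eps'(\rho_\eps)\rho_\eps^{2-\alpha}\big)^{1/2},\quad
 W_\eps=\theta_\eps\big(q_\eps'(\rho_\eps)\rho_\eps^{\alpha-2}\big)^{1/2}\na\rho_\eps.
\end{align*}
By \eqref{4.b}, $W_\eps$ is bounded in $L^2(\Omega_T)$. Both $g_\eps^2$ and $\theta_\eps q_\eps(\rho_\eps)$ are at most $C\theta_\eps\delta_\eps(\rho_\eps)^{-\sigma-1}$, and $\sigma+1<5(\sigma-1)/3$ because $\sigma>4$. Therefore, \eqref{4.int} and Vitali's theorem give $\theta_\eps q_\eps(\rho_\eps)\to q(\rho)$ in $L^1(\Omega_T)$ and $g_\eps\to(q'(\rho)\rho^{2-\alpha})^{1/2}$ in $L^2(\Omega_T)$. The last limit vanishes on $\{\rho=0\}$. This is \eqref{3.press} for the additional pressure, and the rest of Section \ref{sec.lim} applies unchanged. As $\rho<1$ a.e., we have $\kappa(\rho)=\rho$ in the limit equations, which finishes the proof. \qed

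\end{document}
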